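\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal S}

\title{Unitary Friedberg-Jacquet Multiplicities via Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{\bf Introduction}

Let $F$ be a $p$-adic field. A discrete series representation of $\GL_{2n}(F)$ has a
nonzero $\GL_n(F)\times\GL_n(F)$-invariant functional exactly when it has a Shalika
functional, and this happens exactly when its L-parameter is symplectic. Both
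functionals are unique up to scalars (see \cite{JR, G}).

For the unitary groups of a quadratic extension $E/F$, the corresponding objects are
\begin{itemize}
\item[(a)] the Friedberg-Jacquet (FJ) periods, for the subgroups
$\U_n\times\U_n\subset\U_{2n}$ and $\U_n\times\U_{n+1}\subset\U_{2n+1}$;
\item[(b)] the Shalika periods, for the subgroup $\U_n\ltimes N$ of the quasi-split
$\U_{2n}$.
\end{itemize}
Here uniqueness fails. Chen and Gan \cite[Thms.~5.1, 5.3, 5.4, 5.6]{CG} give the
dimension of the period spaces (a) for every discrete series representation. They
pass from (a) to (b) by theta correspondence, and then quote a formula for the
individual Shalika multiplicities \cite[Thm.~4.3]{CG} from work of Beuzart-Plessis
and Wan.

The paper \cite{BW} of those authors contains part of that formula. It proves an
integral expression for Shalika multiplicities and a necessary condition on the
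L-parameter. It also computes the sum of the multiplicities over an L-packet when the
base change occurs discretely in the Shalika spectrum of $\GL_{2n}(E)$. The other
packet sums are postponed there to a later paper, and the individual multiplicities
are not determined. We do not know of a written proof of these remaining statements.

Our purpose is to prove the four theorems of Chen and Gan, in full, without quoting
\cite[Thm.~4.3]{CG} and without any further trace formula. Let $A(\phi)$ be the total
Shalika multiplicity of the packet of $\phi$. By endoscopy, the individual
multiplicities are the finite Fourier transform of the products $A(\phi')A(\phi'')$,
where $\phi=\phi'\oplus\phi''$. Since multiplicities are nonnegative, we get
\[ A(\phi'\oplus\phi'')\geq A(\phi')A(\phi''). \]
Such inequalities become equalities once enough multiplicities are known to vanish.
After adding two summands to $\phi$, the vanishing we need can be read off from
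cuspidal supports. Thus the continuous Shalika spectrum of $\GL_{2n}(E)$ never has to
be analyzed.

We should say plainly where this falls short of an independent proof. We have not
been able to dispense with the three results of \cite{BW} collected in
Theorem~\ref{T:BW}. They rest on a local trace formula and its twisted version, and
they carry the analytic difficulty of the problem. In particular, the condition that
the parameter be symplectic is taken from \cite{BW}, as it is in \cite{CG}. The
simplification concerns the passage from those results to the exact multiplicities,
which is proved here in a few pages.

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{S:prelim}, we fix notation and recall what we need about discrete
series.
\item In \S\ref{S:theta}, we reprove the transfer of periods, which is due to Gan
\cite{G} and Chen-Gan \cite{CG}. We then deduce a vanishing criterion from the
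geometric lemma.
\item In \S\ref{S:USP}, we determine the Shalika multiplicities. The endoscopic step
follows the method used by Waldspurger and Beuzart-Plessis \cite{BP} for the
Gan-Gross-Prasad conjecture, and its rank one case goes back to Labesse and
Langlands. The positivity argument, which we have not seen elsewhere, is in
\S\ref{SS:sums}.
\item In \S\ref{S:UFJ}, we obtain the FJ multiplicities. The main results are
Theorems~\ref{T:even} and \ref{T:odd}.
\end{itemize}

\section{\bf Preliminaries}\label{S:prelim}

\subsection{\bf Fields and forms}
Let $E/F$ be a quadratic extension of nonarchimedean local fields of characteristic
$0$, with conjugation $e\mapsto\bar e$, norm one group $E_1$ and quadratic character
$\omega$ of $F^\times$. Fix a nontrivial character $\psi$ of $F$ and an element
$\delta\in E^\times$ of trace zero, and put
\[ \psi^E(e)=\psi(\tfrac12\Tr_{E/F}(\delta e)),\qquad \psi^E_2(e)=\psi^E(2e). \]
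A character $\mu$ of $E_1$ gives the character $\wt\mu(e)=\mu(e/\bar e)$ of
$E^\times$. A Hermitian space $V$ of dimension $d$ has sign
$\epsilon(V)=\omega((-1)^{d(d-1)/2}\det V)$, which is unchanged by adding hyperbolic
planes.

\subsection{\bf Periods}
Let $W=X\oplus Y$ be the split skew-Hermitian space of dimension $2n$, with $X$ and
$Y$ isotropic, and let $\GL(X)N$ be the stabilizer of $X$ in $\U(W)$. The characters
$\psi_B$ of $N$ are indexed by the Hermitian forms $B$ on $X$; we normalize the
indexing by the Schr\"odinger model \eqref{E:schro}. For nondegenerate $B$, set
\[ Sha_B(\pi,\mu)=\Hom_{\U(B)\ltimes N}(\pi,(\mu\circ\det)\boxtimes\psi_B). \]
For a nondegenerate subspace $V_0$ of a Hermitian space $V$, set
\[ Lin_{V_0}(\pi,\mu_1\boxtimes\mu_2)=
\Hom_{\U(V_0)\times\U(V_0^\perp)}(\pi,(\mu_1\circ\det)\boxtimes(\mu_2\circ\det)). \]

\subsection{\bf Local Langlands correspondence}\label{SS:LLC}
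We use the correspondence of \cite{Mok, KMSW}, normalized as in \cite[\S2]{GI2}: the
Whittaker datum is given by $\psi$ for skew-Hermitian spaces and by $\psi^E$ for
Hermitian spaces. A discrete parameter of dimension $d$ is a sum
$\phi=\bigoplus_{k\in R}\phi_k$ of distinct irreducible conjugate-dual
representations of $WD_E$ of sign $(-1)^{d-1}$. We identify the component group
$\cS_\phi$ with the group of subsets of $R$, and write
$\phi_S=\bigoplus_{k\in S}\phi_k$ and $S^c=R\smallsetminus S$. A character $\eta$ of
$\cS_\phi$ gives a discrete series representation $\pi(\phi,\eta)$ of the unitary
group of the space of sign $\eta(R)$. We write $\ch_\phi$ for the stable character of
the packet on the quasi-split group. On each pure inner form, the sum of the
characters in the packet equals $\ch_\phi$ on matching elements, up to a sign that
depends only on the group.

Given $\mu$, put $\rho^*=\rho^\vee\otimes\wt\mu$. We call $\phi$
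\emph{$\mu$-symplectic} if it takes values in $\operatorname{GSp}_d(\mathbb C)$ with
similitude factor $\wt\mu$. For discrete $\phi$, this means that
\[ \phi=\bigoplus_{i\in I}\phi_i\oplus\bigoplus_{j\in J}(\phi_j\oplus\phi_j^*), \]
with each $\phi_i$ $\mu$-symplectic and $\phi_j\not\cong\phi_j^*$. Then $*$ is an
involution of $R=I\sqcup J\sqcup J^*$. The $*$-stable subsets of $R$ form a subgroup
$\cS_\phi^\Delta$ of $\cS_\phi$.

For a discrete parameter $\phi$ of $\U(W)$ and $\eta(R)=1$, put
\[ m_{\epsilon(B)}(\phi,\eta)=\dim Sha_B(\pi(\phi,\eta),\mu), \]
\[ m=m_++m_-,\qquad m'=m_+-m_-,\qquad A(\phi)=\sum_{\eta(R)=1}m(\phi,\eta). \]
For $\phi=0$ we set $m_+=A=1$ and $m_-=0$. For $\dim\phi$ odd we set $A(\phi)=0$.

When $n=1$, the two characters $\psi_B$ are the two Whittaker data, and the one with
$\epsilon(B)=1$ is the datum given by $\psi$. If $\xi\neq\xi^*$ are
conjugate-symplectic characters, then $\pi(\xi\oplus\xi^*,1)$ is generic for this
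datum only \cite[\S2]{GI2}. Hence
\begin{equation}\label{E:rank1} m_-(\xi\oplus\xi^*,1)=0. \end{equation}

\subsection{\bf Cuspidal supports}\label{SS:cusp}
Each summand of a discrete $\phi$ has the form $\sigma\boxtimes S_a$, where $\sigma$
is an irreducible conjugate-dual representation of $W_E$ and $S_a$ is the
$a$-dimensional irreducible representation of $\operatorname{SL}_2(\mathbb C)$. We
call it a \emph{$\sigma$-block} of size $a$, and we call the value of $\eta$ on it
its \emph{sign}. The $\sigma$-blocks have sizes of one parity, and we order them by
size. Apply the following operations for as long as possible:
\begin{itemize}
\item delete two adjacent $\sigma$-blocks with the same sign;
\item delete the smallest $\sigma$-block if it has even size and sign $+1$.
\end{itemize}
If $k$ of the $\sigma$-blocks survive, keep their signs and change their sizes to
$1,3,\dots,2k-1$ or to $2,4,\dots,2k$, according to the parity. Call the result
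$(\phi_c,\eta_c)$.

By M{\oe}glin's classification (\cite{M1, M2}; see also \cite{AMS}),
$\pi(\phi_c,\eta_c)$ is supercuspidal and $\pi(\phi,\eta)$ is a quotient of
\begin{equation}\label{E:cusp}
\sigma_1|\det|^{s_1}\times\cdots\times\sigma_l|\det|^{s_l}\rtimes\pi(\phi_c,\eta_c).
\end{equation}
Here the $s_i$ are real, the $\sigma_i$ are viewed as unitary supercuspidal
representations of general linear groups over $E$, and
$(\phi-\phi_c)|_{W_E}=2\sum_i\sigma_i$.

\section{\bf Theta Correspondence and Periods}\label{S:theta}

\subsection{\bf Transfer of periods}
Let $\dim V\in\{2n,2n+1\}$ and $\dim V_0=n$. Consider the Weil representation
$\Omega$ of $\U(W)\times\U(V)$ attached to $\psi$, to $\chi_W=\wt\mu_2$, and to a
character $\chi_V$ of $E^\times$ with $\chi_V|_{F^\times}=\omega^{\dim V}$. It is
realized on the Schwartz space of $\Hom_E(\bar X,V)$, where $\bar X$ is the conjugate
space of $X$. For $u\in N$, $g\in\GL(X)$ and $h\in\U(V)$, one has
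\begin{equation}\label{E:schro}
\begin{aligned}
(u\Phi)(T)&=\psi_{T^*V}(u)\,\Phi(T),\\
((g,h)\Phi)(T)&=\chi_V(\det g)\,|\det g|_E^{\dim V/2}\,\mu_2(\det h)\,\Phi(h^{-1}Tg),
\end{aligned}
\end{equation}
where $T^*V$ is the form pulled back from $V$. We write $\Theta(\pi)$ for the big
theta lift of $\pi$ to $\U(W)$.

\begin{Prop}\label{P:transfer}
Let $\pi$ be an irreducible unitary representation of $\U(V)$, let $B\cong V_0$, and
put $\mu'=\mu_1\mu_2^{-1}\chi_V|_{E_1}$. Then
\[ \dim Lin_{V_0}(\pi,\mu_1\boxtimes\mu_2)=\dim Sha_B(\Theta(\pi),\mu'). \]
\end{Prop}

\begin{proof}
By \eqref{E:schro}, $\Omega_{N,\psi_B}$ is the Schwartz space of
$\{T:T^*V=B\}$. By Witt's theorem, this set is a single orbit of
$\U(B)\times\U(V)$. The stabilizer of a point with image $V_0$ projects
isomorphically onto $H=\U(V_0)\times\U(V_0^\perp)$. Its element above $(h_1,h_2)$ has
$\det g=(\det h_1)^{-1}$, and acts on the fibre by
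$\chi_V(\det h_1)^{-1}\mu_2(\det h_1\det h_2)$. Frobenius reciprocity now gives
\[ Sha_B(\Theta(\pi),\mu')=\Hom_{\U(B)\times\U(V)}(\Omega_{N,\psi_B},\mu'\boxtimes\pi)
=Lin_{V_0}(\pi^\vee,\mu_1^{-1}\boxtimes\mu_2^{-1}). \]
Complex conjugation finishes the proof.
\end{proof}

Let $\pi=\pi(\phi,\eta)$ be a discrete series representation, and put
\[ \eta^\flat(S)=\epsilon(\tfrac12,\phi_S\otimes\wt\mu_2^{-1},\psi_2^E). \]
We use the following results of Gan and Ichino (\cite{GI1}, \cite[\S4]{GI2}),
together with Howe duality \cite{GT}. The lift $\Theta(\pi)$ is zero or irreducible,
and it is described as follows.
\begin{itemize}
\item[(P1)] Let $\dim V=2n$ and $\chi_V=\wt\mu_2$. Then $\Theta(\pi)\ne0$ if and only
if $\eta\eta^\flat(R)=1$. In that case $\Theta(\pi)=\pi(\phi,\eta\eta^\flat)$.
\item[(P2)] Let $\dim V=2n+1$. Then $\Theta(\pi)\neq0$ if and only if
$\phi=\phi_S\oplus\wt\mu_2$ with $\eta(S)=1$. In that case
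$\Theta(\pi)=\pi(\phi_S\otimes\wt\mu_2^{-1}\chi_V,\eta|_{\cS_{\phi_S}})$.
\end{itemize}

\begin{Cor}\label{C:transfer}
Let $\dim V=2n$ and $\mu=\mu_1\mu_2$. Then
$\dim Lin_{V_0}(\pi(\phi,\eta),\mu_1\boxtimes\mu_2)$ equals
$m_{\epsilon(V_0)}(\phi,\eta\eta^\flat)$ if $\eta\eta^\flat(R)=1$, and is zero
otherwise.
\end{Cor}

\subsection{\bf A vanishing criterion}
We now use Corollary~\ref{C:transfer} in the opposite direction, since the geometric
lemma is simpler for a symmetric subgroup than for the Shalika subgroup.

\begin{Lem}\label{L:vanish}
Suppose that $m_\varepsilon(\phi,\eta)\neq0$.
\begin{enumerate}
\item If $\sigma\not\cong\sigma^*$, then $\sigma$ and $\sigma^*$ have the same
multiplicity in $(\phi-\phi_c)|_{W_E}$.
\item If $\sigma\not\cong\sigma^*$ for every $\sigma$ occurring in $\phi$, then
$m_\varepsilon(\phi_c,\eta_c)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Factor $\mu=\mu_1\mu_2$ so that no $\sigma\otimes\wt\mu_1^{-1}$ or
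$\sigma\otimes\wt\mu_2^{-1}$ has inertia invariants, for $\sigma$ occurring in
$\phi$. Then $\eta^\flat$ takes the value
$\epsilon(\frac12,\sigma\otimes\wt\mu_2^{-1},\psi_2^E)^a=(\pm1)^a$ on
$\sigma\boxtimes S_a$. So multiplication by $\eta^\flat$ commutes with the algorithm
of \S\ref{SS:cusp}. By Corollary~\ref{C:transfer}, $\pi(\phi,\eta\eta^\flat)$ has a
nonzero FJ period for a subspace $V_0\subset V$ of sign $\varepsilon$. Hence so does
the induced representation \eqref{E:cusp}, formed with $\eta_c\eta^\flat$.

Let $L=\prod_i\GL(X_i)\times\U(V_c)$ be its Levi subgroup, where
$V=V_c\oplus\bigoplus_i(X_i\oplus Y_i)$ with $Y_i$ dual to $X_i$. The inducing
representation is supercuspidal. So the geometric lemma \cite[Thm.~4.2]{O} provides
an involution $x\in\U(V)$ which normalizes $L$, whose eigenspaces $V^{\pm}$ are
isometric to $V_0$ and $V_0^\perp$, and which has the following property. The
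inducing representation has a nonzero functional that transforms under the
centralizer $L^x$ by
\[ g\longmapsto\mu_1(\det g|_{V^+})\,\mu_2(\det g|_{V^-}) \]
times a positive character. The involution $x$ preserves $V_c$ and permutes the
spaces $X_i$ and $Y_i$. For each $i$, there are three possibilities.

\emph{Case $xX_i\in\{X_j,Y_j\}$ with $j\ne i$.} Then $L^x$ contains a diagonal copy
of $\GL(X_i)$, on which the above character is $\wt\mu\circ\det$. As $\sigma_j$ is
conjugate-dual and unitary, we get $\sigma_j\cong\sigma_i^*$. The indices $i$ and $j$
together contribute a split space of dimension $2\dim X_i$ to each of $V^\pm$.

\emph{Case $xX_i=Y_i$.} Then $\sigma_i$ has a $(\mu\circ\det)$-equivariant functional
for a unitary subgroup of $\GL(X_i)$. Extend $\mu$ to a character $\hat\mu$ of
$E^\times$. By \cite[Thm.~6.1]{FLO}, $\sigma_i\otimes\hat\mu^{-1}$ is Galois
invariant. As $\sigma_i$ is conjugate-dual, this says that
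$\sigma_i\cong\sigma_i^*$.

\emph{Case $xX_i=X_i$.} Then $\sigma_i$ has a functional equivariant under
$\GL_p(E)\times\GL_q(E)$ for $\wt\mu_1\boxtimes\wt\mu_2$ times a positive character.
Our choice of $\mu_1$ and $\mu_2$ excludes $pq=0$. View $\sigma_i$ as a sheaf on the
Pontryagin dual $\Hom(E^p,E^q)$ of the unipotent radical. The functional gives a
nonzero equivariant functional on some stalk. If the stalk lies above a non-bijective
map, this functional is invariant under the unipotent radical of the parabolic
subgroup defined by the kernel or by the image, contrary to cuspidality. So $p=q$,
and $\sigma_i$ has a Shalika functional. Its character is $\wt\mu$, because
$\sigma_i$ is unitary. Since $\wt\mu(-1)=1$, the character $\wt\mu$ is a square.
After twisting, \cite{JR} gives $\sigma_i\cong\sigma_i^*$.

Thus $x$ pairs the indices carrying $\sigma$ with those carrying $\sigma^*$ whenever
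$\sigma\not\cong\sigma^*$. This proves (1). In the setting of (2), only the first
case occurs. Then $V^+\cap V_c$ has sign $\varepsilon$ and half the dimension of
$V_c$, and $\pi(\phi_c,\eta_c\eta^\flat)$ has a nonzero FJ period for this subspace.
Now (2) follows from Corollary~\ref{C:transfer}, or from our convention if $V_c=0$.
\end{proof}

\section{\bf Unitary Shalika Periods}\label{S:USP}

In this section $\mu$ is fixed, $G=\U(W)$, and $D^G$ is the Weyl discriminant.

\subsection{\bf The results of Beuzart-Plessis and Wan}
Let $\Gamma_{\rm ell}(\U(B))$ be the set of regular elliptic conjugacy classes of
$\U(B)$, with the measure obtained by giving anisotropic tori volume $1$. For $t$ in
this set, $\psi_B$ restricts to a generic character of $N\cap G_t$. This character
determines a regular nilpotent coadjoint orbit of the centralizer $G_t$. Let
$c_\pi(t,B)$ be the coefficient of that orbit in Harish-Chandra's expansion of the
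character of $\pi$ at $t$. (The sign convention for the orbit will not matter.)

\begin{Thm}[{\cite[Cor.~1.4, Thms.~1.9, 1.10, 1.12 and \S8]{BW}}]\label{T:BW}
Let $\pi$ be a discrete series representation and $\phi$ a discrete parameter of $G$.
\begin{enumerate}
\item One has
\[ \dim Sha_B(\pi,\mu)=\int_{\Gamma_{\rm ell}(\U(B))}
D^G(t)^{1/2}\,c_\pi(t,B)\,\mu(\det t)^{-1}\,dt. \]
\item If $\phi$ is not $\mu$-symplectic, then $A(\phi)=0$.
\item If $\phi$ is $\mu$-symplectic and $J=\varnothing$, then $A(\phi)=2^{|I|}$.
\end{enumerate}
\end{Thm}

In \cite{BW}, the weight in (1) is written as the discriminant of the Shalika
subgroup, which equals $D^G(t)^{1/2}$. Part (2) is stated there in the equivalent
form that the base change has a Shalika model.

\subsection{\bf Regular germs}
We parametrize conjugacy classes as in \cite[\S2]{BP}. Let $\Xi_n$ be the set of
isomorphism classes of pairs $(K,t)$ of the following kind. The algebra
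$K=\prod_{i=1}^qK_i$ has degree $n$ over $E$, each $K_i=E\otimes_FF_i$ is a field,
and $t$ generates $K$ over $E$ and satisfies $t\bar t=1$. Let $\omega_i$ be the
quadratic character of $K_i/F_i$. Each of the $2^q$ classes
$b\in\prod_iF_i^\times/N_{K_i/F_i}K_i^\times$ gives a Hermitian form
$B_b(v,w)=\Tr_{K/E}(bv\bar w)$ on $K$.

The pairs $(t,b)$ parametrize the disjoint union of the two sets
$\Gamma_{\rm ell}(\U(B))$. There is a measure on $\Xi_n$ for which $(t,b)\mapsto t$
and the direct sum maps $\Xi_{n'}\times\Xi_{n''}\to\Xi_{n'+n''}$ (defined almost
everywhere) locally preserve measures. For a virtual character $f$ of $G$, put
\[ f^+(t)=D^G(t)^{1/2}\sum_bc_f(t,B_b),\qquad
f^-(t)=D^G(t)^{1/2}\sum_b\epsilon(B_b)\,c_f(t,B_b). \]
If $f$ is the character of $\pi(\phi,\eta)$, then Theorem~\ref{T:BW}(1) reads
\begin{equation}\label{E:int}
m(\phi,\eta)=\int_{\Xi_n}f^+(t)\mu(\det t)^{-1}dt,\qquad
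m'(\phi,\eta)=\int_{\Xi_n}f^-(t)\mu(\det t)^{-1}dt.
\end{equation}

Identify $X$ with $K$. Then $G_t=\prod_i\U(W_i)$, where $W_i=K_ie_i\oplus K_if_i$ is
a split skew-Hermitian plane over $K_i$ with $\langle e_i,f_i\rangle_i=1$, and the
form on $W$ is $\sum_i\Tr_{K_i/E}\langle\,,\rangle_i$.

Choose distinct norm one elements $y_i,y_i'\in K_i$ close to $t_i$, and put
$\beta_i=\log(y_i/y_i')$. Given $c=(c_i)$ with $c_i\in K_i^\times$ of trace zero,
choose an orthogonal basis of each $W_i$ with lengths $c_i$ and $-c_i$. Let
$x_c\in G_t$ act on this basis by $y_i$ and $y_i'$ respectively. Put
$w(c)=\prod_i\omega_i(\beta_ic_i)$.

\begin{Lem}\label{L:germ}
\begin{enumerate}
\item $f^+(t)=\lim D^G(x)^{1/2}f(x)$, as $x$ tends to $t$ through the $G$-regular
elements of $K^\times\subset\GL(X)$.
\item For each $c$, $f^-(t)=u_n\lim w(c)D^G(x_c)^{1/2}f(x_c)$ as $y_i,y_i'\to t_i$.
Here $u_n$ has modulus $1$ and is independent of $f$, $t$ and $c$.
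\end{enumerate}
\end{Lem}

\begin{proof}
For $Z$ in the Lie algebra of $\U(W_i)$, consider the quadratic form
$Q_Z(v)=\langle Zv,v\rangle_i$ on $F_ie_i\oplus F_if_i$. The $i$-th factor of the
orbit attached to $B_b$ consists of the functionals $Z\mapsto\kappa b'Q_Z(v)$, with
$v\neq0$ and $b'\in b_iN_{K_i/F_i}K_i^\times$. Here $\kappa\in F^\times$ is a
constant fixed by the sign conventions. Let $\lambda_i(\cdot)$ be the Weil index for
$\psi\circ\Tr_{F_i/F}$.

Suppose that $Q_Z$ is hyperbolic or a multiple of $N_{K_i/F_i}$. Then
$\lambda_i(\kappa b'Q_Z)$ does not depend on $b'$. By Weil's formula for the Gaussian
integral over $v$, the Fourier transform of the orbit takes at $Z$ the value
\[ C\cdot D^{\U(W_i)}(Z)^{-1/2}\,\lambda_i(\kappa b_iQ_Z) \]
for a constant $C$. A principal series of $\U(W_i)$ has both regular coefficients
equal to $1$, and its character near $1$ on the diagonal torus is $2D^{-1/2}$. Hence
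$C=1$.

The zero orbit has constant Fourier transform. So after multiplication by
$D^G(x)^{1/2}$, the nonregular orbits of $G_t$ contribute $0$ in the limit. If
$x=t\exp Z$ lies in $K^\times$, then every $Q_{Z_i}$ is hyperbolic, and (1) follows.

Now let $x_c=t\exp Z$. An isotropic vector of $W_i$ is a sum of two eigenvectors of
opposite lengths. Evaluating on it shows that
$Q_{Z_i}\cong\beta_ic_iN_{K_i/F_i}$. The orbit attached to $B_b$ therefore
contributes the factor
\[ w(c)\prod_i\lambda_i(\kappa b_iN_{K_i/F_i}). \]
The product over $i$ is the Weil index of the quadratic form
$v\mapsto\kappa B_b(v,v)$ over $F$. Diagonalizing $B_b$, we see that it equals
$\lambda^n\omega(\kappa)^n\omega(\det B_b)$, where $\lambda$ is the Weil index of
$N_{E/F}$. This is $\epsilon(B_b)$ times a constant of modulus $1$, which proves (2).
\end{proof}

Since $(D^G)^{1/2}f$ is locally bounded, the functions $f^\pm$ are bounded.

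\subsection{\bf Endoscopy}
Let $S\subset R$, let $n_1=\dim\phi_S$ and $n_2=\dim\phi_{S^c}$, and let
$G'=\U_{n_1}\times\U_{n_2}$ be quasi-split. Fix once and for all a character $\chi$
of $E^\times$ with $\chi|_{F^\times}=\omega^{n_1}$, taking $\chi=1$ when $n_1$ is
even. Let $f_S$ be the character of $\sum_{\eta(R)=1}\eta(S)\pi(\phi,\eta)$. The
endoscopic character identity \cite[Thm.~3.2.1]{Mok} states that
\begin{equation}\label{E:ECR}
D^G(x)^{1/2}f_S(x)=\sum_{x'=(x_1,x_2)}\Delta(x',x)\,D^{G'}(x')^{1/2}\,
\ch_{\phi_S\chi^{-1}}(x_1)\,\ch_{\phi_{S^c}\chi^{-1}}(x_2).
\end{equation}
The sum is over the stable classes of $G'$ with the same characteristic polynomial
$P$ as $x$.

The transfer factor is computed in \cite{W} and \cite[\S3]{BP}. Decompose the algebra
$E[x]$ into minimal factors stable under the adjoint involution, and write the form
on $W$ as $\sum_y\Tr(c_yv\bar w)$, where $y$ runs over the components of $x$. Then
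\begin{equation}\label{E:Delta}
\Delta(x',x)=u\cdot\chi(P(-1))\prod_y\omega_y\big(c_yP'(y)P(-1)^{-1}y^{1-n}\big).
\end{equation}
The product is over those components of $x_2$ that generate a field, and $\omega_y$
is the quadratic character of that field over its fixed field. The constant $u$ has
modulus $1$ and depends only on the endoscopic datum. If $n_1$ is even, then $u=1$,
as one sees by applying the character identity to an irreducible unitary principal
series on the diagonal torus.

\begin{Prop}\label{P:endo}
There is a constant $\gamma_n$ of modulus $1$ such that, for every discrete parameter
$\phi$ of $G$ and every $S\subset R$,
\begin{align}
\sum_{\eta(R)=1}\eta(S)\,m(\phi,\eta)&=A(\phi_S)A(\phi_{S^c}),\label{E:plus}\\
\sum_{\eta(R)=1}\eta(S)\,m'(\phi,\eta)&=
\begin{cases}\gamma_n2^{|S|}&\text{if }\phi_{S^c}\cong\phi_S^*,\\
0&\text{otherwise.}\end{cases}\label{E:minus}
\end{align}
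\end{Prop}

\begin{proof}
First take $x\in K^\times$ in \eqref{E:ECR}. The algebra $E[x]$ has factors
$K_i\times K_i$, so the product in \eqref{E:Delta} is empty. The classes $x'$
correspond to the ways of distributing these factors between $x_1$ and $x_2$. If
$n_1$ is odd, there are none. If $n_1$ is even, then $\Delta=1$, and
Lemma~\ref{L:germ}(1) gives
\[ f_S^+(t)=\sum_{t=t'\oplus t'',\ t'\in\Xi_{n_1/2}}
\ch_{\phi_S}^+(t')\,\ch_{\phi_{S^c}}^+(t''). \]
Integrating by \eqref{E:int}, we obtain \eqref{E:plus}.

Next take $x=x_c$, multiply \eqref{E:ECR} by $w(c)$, and average over the $2^q$
classes of $c$ modulo norms. By Lemma~\ref{L:germ}(2), the left side tends to
$u_n^{-1}f_S^-(t)$. On the right side, $\Delta(x',x_c)$ is independent of $c_i$
unless exactly one of $y_i,y_i'$ belongs to $x_2$. So the average kills every $x'$
except those that separate all the pairs $\{y_i,y_i'\}$. There are none unless
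$n_1=n_2=n$. In that case there are $2^q$, and they all tend to $(t,t)$.

We compute $w(c)\Delta(x',x_c)$ for such an $x'$. Interchanging $y_i$ and $y_i'$
changes the signs of both $\beta_i$ and $c_i$, so we may assume that every $y_i$
belongs to $x_2$. Let $Q$ be the characteristic polynomial of $t$ on $X$. Discarding
a null set, we assume that $Q(-1)\ne0$. Put $z_i=Q'(t_i)/Q(-1)$. From $t\bar t=1$ we
get
\[ \overline{Q(-1)}=Q(-1)/\det t,\qquad \bar z_i=(-1)^{n-1}t_i^{2-n}z_i. \]
As $P\to Q^2$ and $P'(y_i)/\beta_i\to t_iQ'(t_i)^2$, it follows that
\[ \frac{c_iP'(y_i)P(-1)^{-1}y_i^{1-n}}{\beta_ic_i}\longrightarrow
t_i^{2-n}z_i^2=(-1)^{n-1}z_i\bar z_i. \]
The product of the $\omega_i$ on these limits is $\omega(-1)^{n(n-1)}=1$. Also
$\chi(Q(-1))^2=\chi(\det t)$, since $\chi$ is trivial on norms. Hence
$w(c)\Delta(x',x_c)\to u\chi(\det t)$. With $\gamma_n=u_nu$, we conclude that
\[ f_S^-(t)=\gamma_n\,2^q\,D^{\U_n}(t)\,\chi(\det t)\,
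\ch_{\phi_S\chi^{-1}}(t)\,\ch_{\phi_{S^c}\chi^{-1}}(t). \]

The factor $2^q$ turns the integral over $\Xi_n$ into the sum of the integrals over
the two sets $\Gamma_{\rm ell}(\U(B))$. The sign attached to an inner form occurs
twice and cancels. By the orthogonality of discrete series characters \cite{Ar}, the
left side of \eqref{E:minus} is $\gamma_n$ times the number of $\tau$ in the Vogan
packet of $\phi_S\chi^{-1}$ for which $\tau^\vee\otimes(\mu\chi^{-1}\circ\det)$ has
parameter $\phi_{S^c}\chi^{-1}$. That parameter is in fact
$\phi_S^\vee\chi\cdot\wt\mu\chi^{-2}=\phi_S^*\chi^{-1}$, and the packet has $2^{|S|}$
members. This proves \eqref{E:minus}.
\end{proof}

\subsection{\bf Packet sums}\label{SS:sums}
Let $\phi$ be $\mu$-symplectic. By Theorem~\ref{T:BW}(2), the right side of
\eqref{E:plus} vanishes unless $S\in\cS_\phi^\Delta$. So Fourier inversion gives, for
$\eta(R)=1$,
\begin{equation}\label{E:inv}
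m(\phi,\eta)=2^{-|R|}\sum_{S\in\cS_\phi^\Delta}\eta(S)A(\phi_S)A(\phi_{S^c}).
\end{equation}
In particular, $m(\phi,\eta)$ depends only on the restriction of $\eta$ to
$\cS_\phi^\Delta$. In the same way, \eqref{E:minus} gives
\begin{equation}\label{E:inv2}
m'(\phi,\eta)=\begin{cases}
\gamma_n\prod_{j\in J}\frac12\big(\eta(j)+\eta(j^*)\big)&\text{if }I=\varnothing,\\
0&\text{if }I\neq\varnothing.\end{cases}
\end{equation}
Finally, since $m\ge0$, \eqref{E:plus} gives
\begin{equation}\label{E:super} A(\phi)\ge A(\phi_S)A(\phi_{S^c}). \end{equation}

\begin{Lem}\label{L:gamma} One has $\gamma_n=1$. \end{Lem}

\begin{proof}
Choose a conjugate-dual character $\xi\neq\xi^*$ of sign $(-1)^n$, and take
$\phi=(\xi\oplus\xi^*)\boxtimes S_n$ and $\eta=1$. Then $\phi_c=0$ if $n$ is even,
and $(\phi_c,\eta_c)=(\xi\oplus\xi^*,1)$ if $n$ is odd. By Lemma~\ref{L:vanish}(2)
and \eqref{E:rank1}, we have $m_-(\phi,1)=0$. Hence
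$\gamma_n=m'(\phi,1)=m_+(\phi,1)\ge0$.
\end{proof}

\begin{Prop}\label{P:sums}
If $\phi$ is $\mu$-symplectic, then $A(\phi)=2^{|I|+|J|}$.
\end{Prop}

\begin{proof}
We induct on $|J|$, starting from Theorem~\ref{T:BW}(3). Put
$\rho_k=(\sigma\oplus\sigma^*)\boxtimes S_k$, and suppose that
$\phi=\rho_a\oplus\phi_0$ with $\sigma\not\cong\sigma^*$. Choose $b\equiv a\pmod2$
such that $\rho_b$ does not occur in $\phi$. It suffices to show that
$A(\phi)=2A(\phi_0)$.

\emph{Step 1: $A(\rho_a)=A(\rho_b)=2$ and $A(\rho_a\oplus\rho_b)=4$.} By
\eqref{E:inv2}, both members of the packet of $\rho_a$ on the quasi-split group have
$m\geq|m'|=1$. So $A(\rho_a)\ge2$, and likewise $A(\rho_b)\geq2$. By \eqref{E:super},
\[ A(\rho_a\oplus\rho_b)\ge A(\rho_a)A(\rho_b)\ge4. \]
For the pair $(\rho_a\oplus\rho_b,1)$, the algorithm of \S\ref{SS:cusp} deletes every
block. By Lemma~\ref{L:vanish}(2) we have $m_-=0$ for this pair, so $m=m'=1$. Then
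\eqref{E:inv} reads
\[ 16=2A(\rho_a\oplus\rho_b)+2A(\rho_a)A(\rho_b). \]
This forces equality in all the inequalities above.

\emph{Step 2: $A(\phi\oplus\rho_b)=4A(\phi_0)$.} Let $S$ index the four summands of
$\rho_a\oplus\rho_b$ in $\phi'=\phi\oplus\rho_b$. We claim that $m(\phi',\eta)=0$
whenever $\eta(S)=-1$.

For each $\rho_k\subset\phi'$, let $\theta_k$ be the product of the signs of its two
blocks. Then $\theta_a\neq\theta_b$. Reversing both signs on some $\rho_k$ does not
change $\eta$ on $\cS^\Delta_{\phi'}$, so by \eqref{E:inv} it does not change
$m(\phi',\eta)$. We may therefore assume that the $\sigma$-blocks have signs
$-1,+1,-1,\dots$ in increasing order of size. None of them is then deleted by the
algorithm. As $\theta_k$ is not constant, two adjacent $\sigma^*$-blocks have the
same sign, and these can be deleted. So $\sigma$ occurs in $\phi'_c|_{W_E}$ more
often than $\sigma^*$, whereas the two occur equally often in $\phi'|_{W_E}$. The
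claim follows from Lemma~\ref{L:vanish}(1).

By the claim, \eqref{E:plus} and Step 1,
\[ A(\phi')=\sum_\eta\eta(S)\,m(\phi',\eta)=A(\rho_a\oplus\rho_b)A(\phi_0)=4A(\phi_0). \]

\emph{Step 3.} Applying \eqref{E:super} twice, we get
\[ 4A(\phi_0)=A(\phi\oplus\rho_b)\ge2A(\phi)\ge4A(\phi_0). \]
Hence $A(\phi)=2A(\phi_0)$.
\end{proof}

\subsection{\bf Multiplicity of unitary Shalika periods}

\begin{Thm}\label{T:Sha}
Let $\pi=\pi(\phi,\eta)$ be a discrete series representation of $\U(W)$. Then
$Sha_B(\pi,\mu)=0$ unless $\phi$ is $\mu$-symplectic and $\eta$ is trivial on
$\cS_\phi^\Delta$. Assume these two conditions.
\begin{enumerate}
\item If $I\neq\varnothing$, then $\dim Sha_B(\pi,\mu)=2^{|I|-1}$.
\item If $I=\varnothing$, then $\dim Sha_B(\pi,\mu)$ is $1$ when
$\eta(J)=\epsilon(B)$, and $0$ otherwise.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem~\ref{T:BW}(2), we may assume that $\phi$ is $\mu$-symplectic. By
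Proposition~\ref{P:sums}, every product $A(\phi_S)A(\phi_{S^c})$ in \eqref{E:inv}
equals $2^{|I|+|J|}$, which is also the order of $\cS_\phi^\Delta$. As
$|R|=|I|+2|J|$, we find that $m(\phi,\eta)$ is $2^{|I|}$ if $\eta$ is trivial on
$\cS_\phi^\Delta$, and is $0$ otherwise. In the first case, \eqref{E:inv2} and
Lemma~\ref{L:gamma} give $m'=0$ for $I\ne\varnothing$ and $m'=\eta(J)$ for
$I=\varnothing$. It remains to note that $m_\pm=\frac12(m\pm m')$.
\end{proof}

\section{\bf Unitary Friedberg-Jacquet Periods}\label{S:UFJ}

Let $\pi=\pi(\phi,\eta)$ be a discrete series representation of $\U(V)$, and let
$V_0\subset V$ be nondegenerate of dimension $n\geq1$. Let $\mu_1$ and $\mu_2$ be any
characters of $E_1$. Put $\mu=\mu_1\mu_2$ and
\[ \ell(\pi)=\dim Lin_{V_0}(\pi,\mu_1\boxtimes\mu_2). \]

\subsection{\bf Even dimensional case}

\begin{Thm}\label{T:even}
Let $\dim V=2n$. If $\ell(\pi)\neq0$, then $\phi$ is $\mu$-symplectic and
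\[ \epsilon(V)=\epsilon(\tfrac12,\phi\otimes\wt\mu_2^{-1},\psi_2^E). \]
Assume these two conditions.
\begin{enumerate}
\item If $I\ne\varnothing$, then $\ell(\pi)=2^{|I|-1}$ when $\eta\eta^\flat$ is
trivial on $\cS_\phi^\Delta$, and $\ell(\pi)=0$ otherwise.
\item If $I=\varnothing$, then $\ell(\pi)=1$ when $\eta\eta^\flat$ is trivial on
$\cS_\phi^\Delta$ and $\eta\eta^\flat(J)=\epsilon(V_0)$, and $\ell(\pi)=0$ otherwise.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $\eta(R)=\epsilon(V)$, the displayed identity says that $\eta\eta^\flat(R)=1$.
So the theorem follows from Corollary~\ref{C:transfer} and Theorem~\ref{T:Sha}.
\end{proof}

\subsection{\bf Odd dimensional case}

\begin{Thm}\label{T:odd}
Let $\dim V=2n+1$. If $\ell(\pi)\ne0$, then $\phi=\phi_0\oplus\wt\mu_2$ with $\phi_0$
$\mu$-symplectic. Assume this, form $I$ and $J$ for $\phi_0$, and let $e\in R$ index
the summand $\wt\mu_2$.
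\begin{enumerate}
\item If $I\ne\varnothing$, then $\ell(\pi)=2^{|I|-1}$ when $\eta$ is trivial on
$\cS_{\phi_0}^\Delta$, and $\ell(\pi)=0$ otherwise.
\item If $I=\varnothing$, then $\ell(\pi)=1$ when $\eta$ is trivial on
$\cS_{\phi_0}^\Delta$ and $\eta(J)=\epsilon(V_0)$, and $\ell(\pi)=0$ otherwise.
\end{enumerate}
Whenever $\ell(\pi)\neq0$, one has $\eta(e)=\epsilon(V)$.
\end{Thm}

\begin{proof}
By Proposition~\ref{P:transfer} and (P2), $\ell(\pi)=0$ unless
$\phi=\phi_0\oplus\wt\mu_2$ and $\eta(R\smallsetminus\{e\})=1$. The second condition
is equivalent to $\eta(e)=\epsilon(V)$, and it holds when $\eta$ is trivial on
$\cS^\Delta_{\phi_0}$. Under these conditions,
\[ \ell(\pi)=\dim Sha_{V_0}\big(\pi(\phi_0\otimes\wt\mu_2^{-1}\chi_V,
\eta|_{\cS_{\phi_0}}),\mu'\big). \]
Now $\wt{\mu'}=\wt\mu\cdot(\wt\mu_2^{-1}\chi_V)^2$. So the twisted parameter is
$\mu'$-symplectic exactly when $\phi_0$ is $\mu$-symplectic, and the two have the
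same $I$, $J$ and $\cS^\Delta$. Theorem~\ref{T:Sha} completes the proof.
\end{proof}

\end{document}
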